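\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Isomorphic classification of noncommutative weak $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For $1<p<\infty,$ the weak $L_p$-spaces of the hyperfinite type ${\rm II}$ factors and of the free group factors are isomorphic to the weak Schatten ideal $\LL_{p,\infty}.$ Hyperfinite semifinite algebras with separable predual yield exactly three infinite dimensional weak $L_p$-spaces. We also show that uniqueness of symmetric structure fails for non-separable ideals of compact operators.
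\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty.$ A theorem of Leung \cite{Leung1} provides Banach space isomorphisms
\begin{equation}\label{leung}
L_{p,\infty}(0,1)\simeq L_{p,\infty}(0,\infty)\simeq l_{p,\infty}.
\end{equation}
The noncommutative counterparts of these three measure spaces are the hyperfinite factors $\R,$ $\R\bar{\otimes}\LL(H)$ and $\LL(H),$ of types ${\rm II}_1,$ ${\rm II}_{\infty}$ and ${\rm I}_{\infty}.$ Their $L_p$-spaces, $p\neq2,$ are pairwise non-isomorphic. In fact, Haagerup, Rosenthal and Sukochev \cite{HRS} found exactly thirteen isomorphism types among the $L_p$-spaces of infinite dimensional hyperfinite semifinite algebras with separable predual.

Can non-Hilbertian symmetric spaces over factors of different types be isomorphic? This is the noncommutative form of a question of Mityagin (p.~99 in \cite{Mityagin}), whose commutative form is treated in \cite{JMST}. For the types ${\rm II}_1$ and ${\rm II}_{\infty}$ it was answered by Huang, Sukochev and Zanin \cite{HSZ1}: if $E$ and its K\"othe dual have the Kruglov property, then $E(\R)$ is isomorphic to a space $Z^2_E(\R\bar{\otimes}\LL(H)),$ whose norm measures small singular values in $L_2.$ The results comparing type ${\rm II}$ with type ${\rm I}_{\infty}$ are negative. For $p\neq2,$ even $L_p(0,1)$ does not embed into the Schatten ideal $\LL_p$ \cite{AL}; see \cite{AHS} and \cite{HSZ2} for other symmetric spaces. To our knowledge, it has remained open whether any symmetric space over $\R$ other than $L_2(\R)$ is isomorphic to an ideal of compact operators.

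We show that $L_{p,\infty}(\R)$ is such a space, and we classify the weak $L_p$-spaces over a class of algebras much wider than the hyperfinite one. The terminology is explained in Section \ref{prelims}.

\begin{thm}\label{main} Let $1<p<\infty$ and $\frac1p+\frac1q=1.$ Let $(\M,\tau)$ be an infinite dimensional semifinite von Neumann algebra with separable predual. Suppose that $\M$ is Connes embeddable and that $L_{q,1}(\M)$ has the approximation property. Then $L_{p,\infty}(\M)$ is isomorphic to exactly one of the spaces
$$l_{\infty},\qquad l_{p,\infty},\qquad \LL_{p,\infty}.$$
The last case occurs if and only if $\M$ is not subhomogeneous.
\end{thm}

\begin{cor}\label{main cor} The two assumptions of Theorem \ref{main} hold if $\M$ is hyperfinite. They also hold if $\M=L(\Gamma),$ where $\Gamma$ is a countable hyperlinear group with the approximation property of Haagerup and Kraus. In particular,
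$$L_{p,\infty}(\R)\simeq L_{p,\infty}(\R\bar{\otimes}\LL(H))\simeq L_{p,\infty}(L(\mathbb{F}_n))\simeq\LL_{p,\infty},\quad 2\leq n\leq\infty.$$
\end{cor}

We do not decide whether the two assumptions are necessary. The closest precedent concerns $p=\infty.$ Extending a result of Christensen and Sinclair \cite{CS} on injective algebras, Pisier \cite{Pisier-si} showed that a non-nuclear QWEP von Neumann algebra whose predual is separable and has the bounded approximation property is isomorphic to $\LL(H)$ as a Banach space.

Our second theorem concerns Pe\l czy\'nski's question of 1979 (see \cite{Arazy}): do two separable symmetrically normed ideals coincide whenever they are isomorphic as Banach spaces? Guo and Huang \cite{GH} recently proved that they do. Without separability, the answer is the opposite. For $\varepsilon\in\{0,1\}^{\mathbb{N}},$ set
$$\I_{\varepsilon}=\Big\{x\in\LL(H):\ \sup_{k\geq0}2^{-(\varepsilon_1+\cdots+\varepsilon_k)}\sum_{0\leq j<2^k}\mu(j,x)<\infty\Big\}.$$
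Every Marcinkiewicz ideal is of this form.

\begin{thm}\label{nonunique} The ideals $\I_{\varepsilon},$ where $\varepsilon$ runs over the sequences containing every finite binary word, are all isomorphic as Banach spaces. They consist of compact operators, and continuum many of them are pairwise distinct.
\end{thm}

Thus, almost every $\varepsilon$ with respect to the coin tossing measure gives the same Banach space.

As in Leung's work, the isomorphisms come from the decomposition method for $l_{\infty}$-sums. In Section \ref{blocks section}, we find a complemented $l_{\infty}$-sum of matrix spaces inside $L_{p,\infty}(\M).$ In Section \ref{factorisation section}, we realise $L_{p,\infty}(\M)$ as a complemented subspace of that sum. Finite dimensional subalgebras do not exhaust a non-hyperfinite $\M,$ so there we combine finite rank operators with matrix approximations of moments. Section \ref{proofs section} completes the proofs.

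\section{Preliminaries}\label{prelims}

\subsection{General notation}

The letter $H$ stands for a separable infinite dimensional Hilbert space, $\LL(H)$ for the bounded operators on it, and $\Mat_n$ for the $n\times n$ matrices. Both algebras carry the usual trace $\Tr$ unless another one is specified. We fix a free ultrafilter $\omega$ on $\mathbb{N}.$

Throughout, $\M$ has separable predual and $\tau$ is a faithful normal semifinite trace on $\M.$ We write $\F(\M)$ for the union of the algebras $e\M e$ over all projections $e$ with $\tau(e)<\infty.$ The algebra $\M$ is {\it subhomogeneous} if it is a finite direct sum of algebras $\Mat_n\otimes\mathcal{A}$ with $\mathcal{A}$ commutative.

\begin{defi} We call $\M$ Connes embeddable if, for every projection $e$ with $0<\tau(e)<\infty,$ there is a trace preserving unital $*$-homomorphism from $(e\M e,\tau(e)^{-1}\tau)$ into a tracial ultraproduct of a sequence of matrix algebras.
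\end{defi}

For a finite trace, it suffices to check this for $e=1,$ and the condition is equivalent to QWEP \cite{Kirchberg}. A group $\Gamma$ is hyperlinear if its von Neumann algebra $L(\Gamma)$ is Connes embeddable.

\subsection{Marcinkiewicz spaces}

Let $\mu(x)$ be the singular value function of a $\tau$-measurable operator $x$ (see \cite{FK}), and set
$$K(t,x)=\int_0^t\mu(s,x)ds,\quad t>0.$$
This is the $K$-functional of the couple $(L_1(\M),\M).$ Hence it is subadditive in $x,$ and it is not increased by linear maps which are contractive on both $L_1(\M)$ and $\M.$ Compressions $x\to exe$ and trace preserving conditional expectations are such maps.

A {\it gauge} is a non-decreasing function $\psi:(0,\infty)\to(0,\infty)$ such that $\psi(t)/t$ is non-increasing. The Marcinkiewicz space $M_{\psi}(\M)$ is the Banach space of all $x$ with
$$\|x\|_{\psi}=\sup_{t>0}\frac{K(t,x)}{\psi(t)}<\infty.$$
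For $z\in\Mat_n,$ the function $K(\cdot,z)$ is linear on $(0,1]$ and constant on $[n,\infty).$ Replacing $\Tr$ by $s\Tr$ replaces $K(t,z)$ by $sK(t/s,z).$ Therefore,
\begin{equation}\label{scaling}
\|z\|_{M_{\psi}(\Mat_n,s\Tr)}=\sup_{1\leq u\leq n}\frac{sK(u,z)}{\psi(su)},\quad s>0,
\end{equation}
where $K$ on the right is computed with respect to $\Tr.$

\subsection{The spaces $L_{p,\infty}(\M)$ and $L_{q,1}(\M)$}

Let $1<p<\infty$ and $\frac1p+\frac1q=1.$ The space $L_{p,\infty}(\M)$ is $M_{\psi}(\M)$ for $\psi(t)=t^{1/q}.$ Its norm $\|x\|_{p,\infty}$ is equivalent to $\sup_tt^{1/p}\mu(t,x).$ We abbreviate $L_{p,\infty}(\LL(H))$ to $\LL_{p,\infty}.$ By \eqref{scaling},
\begin{equation}\label{homogeneity}
\|z\|_{L_{p,\infty}(\Mat_n,s\Tr)}=s^{1/p}\|z\|_{L_{p,\infty}(\Mat_n)}.
\end{equation}

The Lorentz space $L_{q,1}(\M)$ is defined by the norm
$$\|y\|_{q,1}=\int_0^{\infty}\mu(t,y)d(t^{1/q}).$$
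It is separable, and $\F(\M)$ is dense in it. Let $L^0_{p,\infty}(\M)$ be the closure of $\F(\M)$ in $L_{p,\infty}(\M).$ The pairing $(x,y)\to\tau(xy)$ gives isometric identifications
\begin{equation}\label{duality}
L^0_{p,\infty}(\M)^*=L_{q,1}(\M),\qquad L_{q,1}(\M)^*=L_{p,\infty}(\M).
\end{equation}
See Section II.5 in \cite{KPS} for functions and Section 5 in \cite{DDP} for the passage to operators.

\subsection{Complemented subspaces}

We write $X\preceq Y$ if there are bounded operators $A:X\to Y$ and $B:Y\to X$ with $BA={\rm id}_X.$ Equivalently, $X$ is isomorphic to a complemented subspace of $Y.$ We recall Pe\l czy\'nski's decomposition method.

\begin{lem}\label{decomposition} If $Z\simeq l_{\infty}(Z)$ and $Z\preceq X\preceq Z,$ then $X\simeq Z.$
\end{lem}
\begin{proof} Let $Z\simeq X\oplus V$ and $X\simeq Z\oplus W.$ Then $Z\simeq l_{\infty}(X)\oplus l_{\infty}(V)\simeq X\oplus Z.$ Since $Z\simeq Z\oplus Z,$ we also have $X\simeq Z\oplus Z\oplus W\simeq Z\oplus X.$
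\end{proof}

Let $Z_{\psi}$ be the $l_{\infty}$-sum of the spaces $M_{\psi}(\Mat_n),$ $n\geq1,$ each repeated countably many times. For $\psi(t)=t^{1/q},$ we denote it by $Z_p.$ By construction, $Z_{\psi}\simeq l_{\infty}(Z_{\psi}).$ For $n\leq m,$ the corner $M_{\psi}(\Mat_n)$ is $1$-complemented in $M_{\psi}(\Mat_m).$ Hence, for every sequence $\{n_k\}$ of positive integers,
\begin{equation}\label{sums}
\Big(\bigoplus_kM_{\psi}(\Mat_{n_k})\Big)_{\infty}\preceq Z_{\psi},\quad\mbox{and}\quad Z_{\psi}\preceq\Big(\bigoplus_kM_{\psi}(\Mat_{n_k})\Big)_{\infty}\mbox{ if }\sup_kn_k=\infty.
\end{equation}

\section{Complemented sums of matrix blocks}\label{blocks section}

A {\it block} in $\M$ is a $*$-subalgebra $\N\subset\F(\M)$ isomorphic to some $\Mat_n.$ We equip it with the restriction of $\tau.$ We denote by $a(\N)$ the trace of its minimal projections and by $b(\N)=n\cdot a(\N)$ the trace of its unit. Blocks are {\it orthogonal} if their units are.

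Blocks living at very different scales span an $l_{\infty}$-sum. For commutative weak $L_p$-spaces, this principle was used in \cite{Leung1} and \cite{Leung2}.

\begin{lem}\label{lacunary lemma} Let $\psi$ be a gauge and let $\{\N_k\}_{k\geq1}$ be pairwise orthogonal blocks in $\M.$ Suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item\label{large} $a(\N_k)\to\infty,$ while $\psi(t)\to\infty$ and $\psi(t)/t\to0$ as $t\to\infty.$
\item\label{small} $b(\N_k)\to0,$ while $\psi(t)\to0$ and $\psi(t)/t\to\infty$ as $t\to0.$
\end{enumerate}
Then there is an infinite set $J\subset\mathbb{N}$ such that
$$\Big(\bigoplus_{k\in J}M_{\psi}(\N_k)\Big)_{\infty}\preceq M_{\psi}(\M).$$
\end{lem}
\begin{proof} Set $a_k=a(\N_k)$ and $b_k=b(\N_k).$ If $x\in\N_k,$ then $\mu(x)$ is constant on $(0,a_k)$ and vanishes on $(b_k,\infty).$ Hence $K(t,x)\leq tK(a_k,x)/a_k$ and $K(t,x)\leq K(b_k,x)$ for all $t>0.$ Thus,
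\begin{equation}\label{hump}
\frac{K(t,x)}{\psi(t)}\leq h_k(t)\|x\|_{\psi},\qquad h_k(t)=\min\Big\{1,\ \frac{t}{\psi(t)}\cdot\frac{\psi(a_k)}{a_k},\ \frac{\psi(b_k)}{\psi(t)}\Big\}.
\end{equation}

In case \eqref{large}, each $h_k$ tends to $0$ at infinity, and for every $T>0$ we have
$$\sup_{t\leq T}h_k(t)\leq\frac{T}{\psi(T)}\cdot\frac{\psi(a_k)}{a_k}\to0,\quad k\to\infty.$$
In case \eqref{small}, each $h_k$ tends to $0$ at the origin, and for every $T>0$ we have
$$\sup_{t\geq T}h_k(t)\leq\frac{\psi(b_k)}{\psi(T)}\to0,\quad k\to\infty.$$
In either case, we can choose inductively $k_1<k_2<\cdots$ such that the sets $\{t:h_{k_j}(t)>2^{-j}\},$ $j\geq1,$ are pairwise disjoint. With $J=\{k_j\}_{j\geq1},$ we have $\sum_{k\in J}h_k\leq2.$

Let $x_k\in\N_k$ and $\|x_k\|_{\psi}\leq1$ for $k\in J.$ By \eqref{hump} and subadditivity of $K,$ every partial sum of the orthogonal sum $x=\sum_{k\in J}x_k$ has norm at most $2.$ The distribution functions of the moduli of these partial sums increase to that of $|x|.$ Hence $x$ is $\tau$-measurable and, by monotone convergence, $\|x\|_{\psi}\leq2.$ Each $x_k$ is a compression of $x.$ By homogeneity,
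\begin{equation}\label{sup norm}
\sup_{k\in J}\|x_k\|_{\psi}\leq\Big\|\sum_{k\in J}x_k\Big\|_{\psi}\leq2\sup_{k\in J}\|x_k\|_{\psi}.
\end{equation}

Let $e$ be the sum of the units of $\N_k,$ $k\in J,$ and let $\N\subset e\M e$ be the von Neumann algebra generated by these blocks. By \eqref{sup norm}, $M_{\psi}(\N)$ is isomorphic to the $l_{\infty}$-sum in the statement. Since $\tau$ is semifinite on $\N,$ there is a trace preserving conditional expectation $\mathcal{E}:e\M e\to\N.$ The map $x\to\mathcal{E}(exe)$ is a contractive projection from $M_{\psi}(\M)$ onto $M_{\psi}(\N).$
\end{proof}

\begin{lem}\label{existence lemma} If $\M$ is not subhomogeneous, then it contains pairwise orthogonal blocks $\N_k\cong\Mat_k,$ $k\geq1,$ such that either $a(\N_k)\to\infty$ or $b(\N_k)\to0.$
\end{lem}
\begin{proof} Either $\M$ has a non-zero summand of type ${\rm II}$ or ${\rm I}_{\infty},$ or it has non-zero summands of type ${\rm I}_n$ for infinitely many $n.$ In each case, there are pairwise orthogonal projections $f_j,$ $j\geq1,$ such that $f_j$ is a sum of $j^2$ equivalent non-zero projections. Replace one of these by a non-zero subprojection of finite trace, and transport it to the others by partial isometries. This yields pairwise orthogonal blocks $\mathcal{B}_j\cong\Mat_{j^2}.$

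If $\inf_ja(\mathcal{B}_j)>0,$ let $\N_k$ be the subalgebra $\Mat_k\otimes1$ of $\mathcal{B}_k\cong\Mat_k\otimes\Mat_k.$ Then $a(\N_k)=k\cdot a(\mathcal{B}_k)\to\infty.$ Otherwise, choose $j_1<j_2<\cdots$ with $a(\mathcal{B}_{j_k})\leq k^{-2},$ and let $\N_k$ be a $k\times k$ corner of $\mathcal{B}_{j_k}.$ Then $b(\N_k)\leq k^{-1}.$
\end{proof}

The first of the two complementation statements needs neither embeddability nor the approximation property.

\begin{prop}\label{lower prop} If $\M$ is not subhomogeneous, then $Z_p\preceq L_{p,\infty}(\M).$
\end{prop}
\begin{proof} The gauge $t^{1/q}$ satisfies the conditions on $\psi$ in both cases of Lemma \ref{lacunary lemma}. Apply that lemma to the blocks from Lemma \ref{existence lemma}. By \eqref{homogeneity}, $L_{p,\infty}(\N_k)$ is isometric to $L_{p,\infty}(\Mat_k).$ Since $J$ is infinite, \eqref{sums} gives the assertion.
\end{proof}

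\section{Factorisation through matrix algebras}\label{factorisation section}

In this section, $X=L_{p,\infty}(\M),$ $X_0=L^0_{p,\infty}(\M)$ and $Y=L_{q,1}(\M).$ By \eqref{duality}, $X_0^*=Y$ and $Y^*=X.$

\begin{lem}\label{finite rank lemma} Suppose that $Y$ has the approximation property. For every finite dimensional subspace $E\subset Y$ and every $\eta>0,$ there is a finite rank operator $T:Y\to Y$ such that
$$\|T\|\leq2,\qquad T^*(X)\subset\F(\M),\qquad\|Ty-y\|_{q,1}\leq\eta\|y\|_{q,1},\quad y\in E.$$
\end{lem}
\begin{proof} By a theorem of Grothendieck (Theorem 1.e.15 in \cite{LT1}), a separable dual space with the approximation property has the metric approximation property. So there is a finite rank contraction $S$ on $Y$ with $\|Sy-y\|_{q,1}\leq\frac{\eta}{2}\|y\|_{q,1}$ for $y\in E.$ Write
$$Sy=\sum_{i=1}^m\tau(x_iy)y_i,\qquad S^*x=\sum_{i=1}^m\tau(xy_i)x_i,$$
where $x_i\in X$ and $y_i\in Y.$ Let $G\subset X=X_0^{**}$ be the span of $x_1,\dots,x_m.$ The principle of local reflexivity \cite{JRZ} provides a linear map $R:G\to X_0$ such that
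$$\|R\|\leq\tfrac32,\qquad\tau(R(x)y)=\tau(xy),\quad x\in G,\ y\in E.$$
The operator $y\to\sum_i\tau(R(x_i)y)y_i$ coincides with $S$ on $E.$ Its adjoint is $RS^*,$ so its norm is at most $\frac32.$ Choose $f_i\in\F(\M)$ with
$$\sum_{i=1}^m\|f_i-R(x_i)\|_{p,\infty}\|y_i\|_{q,1}\leq\tfrac12\min\{1,\eta\}.$$
The operator $Ty=\sum_i\tau(f_iy)y_i$ has the required properties.
\end{proof}

The next lemma copies a finite dimensional space of operators into matrices. It controls the two norms and the duality between them simultaneously.

\begin{lem}\label{matrix lemma} Suppose that $\M$ is Connes embeddable. For every non-zero finite dimensional subspace $W\subset\F(\M)$ and every $\eta>0,$ there are $n\geq1,$ a trace $\sigma=s\Tr$ on $\Mat_n$ with $s>0,$ and a linear map $\rho:W\to\Mat_n$ such that, for all $v,w\in W,$
\begin{enumerate}[{\rm (a)}]
\item\label{norms} $\|\rho(w)\|_{p,\infty}\leq2\|w\|_{p,\infty}$ and $\|\rho(w)\|_{q,1}\leq2\|w\|_{q,1};$
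\item\label{pairing} $|\sigma(\rho(v)\rho(w))-\tau(vw)|\leq\eta\|v\|_{p,\infty}\|w\|_{q,1}.$
\end{enumerate}
Here, the norms on $\Mat_n$ are computed with respect to $\sigma.$
\end{lem}
\begin{proof} Choose a projection $e$ of finite trace with $W\subset e\M e,$ and embed $e\M e$ into a tracial ultraproduct of algebras $\Mat_{n_j}.$ Represent each element of a basis of $W$ by a bounded sequence of matrices. Extending linearly, we obtain maps $\rho_j:W\to\Mat_{n_j}$ and a constant $C$ such that
$$\|\rho_j(w)\|_{\infty}\leq C\|w\|_{\infty},\quad w\in W,\ j\geq1.$$
Set $\sigma_j=\tau(e)n_j^{-1}\Tr.$ Along the ultrafilter, every mixed $*$-moment of the images of the basis with respect to $\sigma_j$ tends to the corresponding moment of the basis with respect to $\tau.$ There are countably many moments. After passing to a subsequence, we may assume that they all converge as $j\to\infty.$

Fix $w\in W.$ We have $\sigma_j(|\rho_j(w)|^{2m})\to\tau(|w|^{2m})$ for all $m\geq1.$ The spectral distributions of $|\rho_j(w)|$ and of $|w|\in e\M e$ have total mass $\tau(e)$ and are supported in a fixed compact interval. Hence the former converge weakly to the latter. It follows that $\mu(t,\rho_j(w))\to\mu(t,w)$ at every continuity point $t>0$ of $\mu(w).$ These functions are uniformly bounded and vanish for $t>\tau(e).$ By dominated convergence,
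$$\|\rho_j(w)\|_{q,1}\to\|w\|_{q,1},\qquad\|\mu(\rho_j(w))-\mu(w)\|_{L_p(0,\infty)}\to0.$$
H\"older's inequality gives
$$t^{-1/q}|K(t,\rho_j(w))-K(t,w)|\leq\|\mu(\rho_j(w))-\mu(w)\|_{L_p(0,\infty)},\quad t>0,$$
and so $\|\rho_j(w)\|_{p,\infty}\to\|w\|_{p,\infty}.$

The seminorms $\|\rho_j(\cdot)\|_{p,\infty}$ and $\|\rho_j(\cdot)\|_{q,1}$ are dominated by a fixed multiple of $\|\cdot\|_{\infty}.$ They are therefore equicontinuous, and they converge uniformly on compact subsets of $W.$ This gives \eqref{norms} for large $j.$ The bilinear forms $\sigma_j(\rho_j(v)\rho_j(w))$ converge to $\tau(vw)$ on the finite dimensional space $W,$ which gives \eqref{pairing} for large $j.$
\end{proof}

We now assemble these local maps by an ultrafilter limit. This way of complementing a dual space in an $l_{\infty}$-sum goes back to Johnson \cite{Johnson}. The combination of QWEP with an approximation property appears in \cite{JR} for $L_p$-spaces and in \cite{Pisier-si} for von Neumann algebras.

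\begin{prop}\label{upper prop} If $\M$ is Connes embeddable and $L_{q,1}(\M)$ has the approximation property, then $L_{p,\infty}(\M)\preceq Z_p.$
\end{prop}
\begin{proof} Choose non-zero finite dimensional subspaces $E_1\subset E_2\subset\cdots$ of $\F(\M)$ whose union is dense in $Y.$ Let $T_k$ be given by Lemma \ref{finite rank lemma} for $E=E_k$ and $\eta=\frac1k.$ The space $W_k=E_k+T_k^*(X)$ is a finite dimensional subspace of $\F(\M).$ Let $n_k,$ $\sigma_k$ and $\rho_k$ be given by Lemma \ref{matrix lemma} for $W=W_k$ and $\eta=\frac1k.$ Set
$$Z=\Big(\bigoplus_{k\geq1}L_{p,\infty}(\Mat_{n_k},\sigma_k)\Big)_{\infty}.$$
By \eqref{homogeneity} and \eqref{sums}, $Z\preceq Z_p.$ It suffices to prove that $X\preceq Z.$

{\bf Step 1:} We define $A:X\to Z$ and $B:Z\to X.$ Let
$$Ax=\{\rho_k(T_k^*x)\}_{k\geq1},\quad x\in X.$$
By Lemma \ref{matrix lemma} \eqref{norms}, $\|A\|\leq4.$

Let $z=\{z_k\}\in Z$ and $y\in\bigcup_kE_k.$ For all large $k,$ the matrix $\rho_k(y)$ is defined and
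$$|\sigma_k(z_k\rho_k(y))|\leq\|z_k\|_{p,\infty}\|\rho_k(y)\|_{q,1}\leq2\|z\|_Z\|y\|_{q,1}.$$
The limit of $\sigma_k(z_k\rho_k(y))$ along $\omega$ is linear in $y$ and extends to a bounded functional on $Y.$ Hence there is a unique $Bz\in X$ such that
$$\tau((Bz)y)=\lim_{k\to\omega}\sigma_k(z_k\rho_k(y)),\quad y\in\bigcup_kE_k.$$
The map $B$ is linear and $\|B\|\leq2.$

{\bf Step 2:} We check that $BA={\rm id}_X.$ Let $x\in X$ and $y\in E_k.$ By Lemma \ref{matrix lemma} \eqref{pairing},
$$|\sigma_k(\rho_k(T_k^*x)\rho_k(y))-\tau((T_k^*x)y)|\leq\tfrac2k\|x\|_{p,\infty}\|y\|_{q,1}.$$
By the choice of $T_k,$
$$|\tau((T_k^*x)y)-\tau(xy)|=|\tau(x(T_ky-y))|\leq\tfrac1k\|x\|_{p,\infty}\|y\|_{q,1}.$$
Letting $k\to\omega,$ we obtain $\tau((BAx)y)=\tau(xy)$ for all $y$ in a dense subspace of $Y.$ Hence $BAx=x.$
\end{proof}

\section{Proofs of the main results}\label{proofs section}

The following lemma is known; see \cite{GL} and \cite{Lewis} for the lack of local unconditional structure in operator ideals. We include a square function argument in the style of \cite{Pisier-lust}, which covers $p=2$ as well.

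\begin{lem}\label{distinct lemma} The spaces $l_{\infty},$ $l_{p,\infty}$ and $\LL_{p,\infty}$ are pairwise non-isomorphic.
\end{lem}
\begin{proof} We have continuous inclusions $l_p\subset l_{p,\infty}$ and $l_r\subset l_{q,1}\subset l_{p,\infty}^*$ for $1<r<q.$ So the unit vectors of $l_{p,\infty}$ and their biorthogonal functionals are both weakly null. Thus, $l_{p,\infty}$ fails the Dunford--Pettis property, which $l_{\infty}$ has.

It remains to show that $\LL_{p,\infty}$ is not isomorphic to a Banach lattice $L.$ Suppose that $A:\LL_{p,\infty}\to L$ is an isomorphism. Let $f_{jk}\in L$ be the image of the $(j,k)$ matrix unit, and let $g_{jk}\in L^*$ send $f$ to the $(j,k)$ entry of $A^{-1}f.$ Let $x,y\in\Mat_n$ and $|\theta_{jk}|=1.$ Since $g_{jk}(f_{jk})=1,$ the Cauchy--Schwarz inequality in lattices (Proposition 1.d.2 in \cite{LT2}) gives
$$\Big|\sum_{j,k}\theta_{jk}x_{jk}y_{jk}\Big|\leq\Big\|\Big(\sum_{j,k}|x_{jk}f_{jk}|^2\Big)^{\frac12}\Big\|_L\Big\|\Big(\sum_{j,k}|y_{jk}g_{jk}|^2\Big)^{\frac12}\Big\|_{L^*}.$$
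For independent random signs $r_j,r_k',$ the iterated Khinchine inequality
$$\Big(\sum_{j,k}|c_{jk}|^2\Big)^{\frac12}\leq c\,\mathbb{E}\Big|\sum_{j,k}r_jr_k'c_{jk}\Big|$$
holds for scalars with an absolute constant $c,$ and hence holds in every Banach lattice. Changing the signs of rows and columns preserves singular values. Therefore,
$$\Big|\sum_{j,k}\theta_{jk}x_{jk}y_{jk}\Big|\leq c^2\|A\|\|A^{-1}\|\|x\|_{p,\infty}\|y\|_{q,1}.$$
By duality, changing the arguments of the entries of $x$ changes $\|x\|_{p,\infty}$ by at most a factor independent of $n.$

For $\alpha_1,\dots,\alpha_n\geq0,$ the matrix $x_{jk}=\alpha_jn^{-1/2}e^{2\pi ijk/n}$ has singular values $\alpha_j.$ The matrix $(|x_{jk}|)$ has rank at most one and norm $\|\alpha\|_2.$ So $\|\alpha\|_{p,\infty}$ and $\|\alpha\|_2$ are equivalent uniformly in $n.$ This fails for $\alpha_j=1$ if $p\neq2,$ and for $\alpha_j=j^{-1/2}$ if $p=2.$
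\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Suppose that $\M$ is not subhomogeneous. By Propositions \ref{lower prop} and \ref{upper prop}, $Z_p\preceq L_{p,\infty}(\M)\preceq Z_p.$ By Lemma \ref{decomposition}, $L_{p,\infty}(\M)\simeq Z_p.$ This applies in particular to $\LL(H),$ since its corners of finite trace are matrix algebras, and the compressions to them approximate the identity of $L_{q,1}(\LL(H)).$ Hence
$$L_{p,\infty}(\M)\simeq Z_p\simeq\LL_{p,\infty}.$$

Suppose that $\M$ is subhomogeneous. Then $(\M,\tau)$ is a finite direct sum of algebras $\Mat_n\otimes L_{\infty}(\Omega_n,\nu_n)$ with traces $\Tr\otimes\int d\nu_n,$ where the measure spaces are $\sigma$-finite and countably generated. The norm of an element of $L_{p,\infty}(\M)$ is equivalent to the maximum of the norms of its matrix entries. Thus, $L_{p,\infty}(\M)\simeq L_{p,\infty}(\Omega),$ where $\Omega$ is the disjoint union of $n^2$ copies of each $\Omega_n.$ Leung \cite{Leung2} proved that an infinite dimensional weak $L_p$-space over a countably generated $\sigma$-finite measure space is isomorphic to $l_{\infty}$ or to $l_{p,\infty}.$

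By Lemma \ref{distinct lemma}, the three cases exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}] Let $\M$ be hyperfinite and let $0<\tau(e)<\infty.$ The corner $e\M e$ is injective, and so it is generated by an increasing sequence of finite dimensional unital subalgebras \cite{Connes}. Such an algebra embeds into a tracial ultraproduct of matrix algebras. Let $\mathcal{E}_n$ be the trace preserving conditional expectations onto these subalgebras. The maps $y\to\mathcal{E}_n(eye)$ are finite rank contractions on $L_{q,1}(\M).$ For $y\in e\M e,$ the sequence $\mathcal{E}_n(y)$ is bounded in $e\M e$ and tends to $y$ in $L_2(\M),$ hence in $L_{q,1}(\M).$ Every finite subset of the dense subspace $\F(\M)$ lies in such a corner. Thus, $L_{q,1}(\M)$ has the metric approximation property.

Let now $\M=L(\Gamma),$ with $\Gamma$ hyperlinear and having the approximation property of \cite{HK}. Fix $r$ with $\max\{p,q\}<r<\infty,$ and let $r'$ be its conjugate exponent. Junge and Ruan \cite{JR} proved that, for such $\Gamma,$ there is a net of finitely supported functions $\phi_i$ on $\Gamma$ whose multipliers $m_i:\lambda(g)\to\phi_i(g)\lambda(g)$ are contractive on $L_r(\M)$ and tend pointwise to the identity. Take the adjoint of $m_i$ and conjugate it by the trace preserving anti-automorphism $\lambda(g)\to\lambda(g^{-1}).$ The result is again $m_i,$ which is therefore contractive on $L_{r'}(\M).$ Since $r'<q<r,$ real interpolation (see \cite{DDP-int}) shows that the $m_i$ are uniformly bounded on $L_{q,1}(\M).$ They tend to the identity on the dense subspace spanned by $\lambda(\Gamma).$ Thus, $L_{q,1}(\M)$ has the approximation property.

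Free groups are residually finite, hence hyperlinear, and they have the approximation property \cite{HK}. No infinite dimensional factor is subhomogeneous, so the last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}] Define a gauge $\psi_{\varepsilon}$ by setting $\psi_{\varepsilon}(t)=t$ for $t\leq1$ and
$$\psi_{\varepsilon}(2^{k-1}u)=\psi_{\varepsilon}(2^{k-1})u^{\varepsilon_k},\quad1\leq u\leq2,\quad k\geq1.$$
Then $\psi_{\varepsilon}(2^k)=2^{\varepsilon_1+\cdots+\varepsilon_k}$ and $\I_{\varepsilon}=M_{\psi_{\varepsilon}}(\LL(H)).$ Let $\varepsilon$ and $\delta$ contain every finite binary word. Each word then occurs in each of them infinitely often. In particular, $\psi_{\varepsilon}(t)\to\infty$ and $\psi_{\varepsilon}(t)/t\to0$ as $t\to\infty.$ The second limit shows that $\I_{\varepsilon}$ consists of compact operators.

{\bf Step 1:} We show that $\I_{\varepsilon}\preceq Z_{\psi_{\varepsilon}}.$ Let $P_n$ project onto the first $n$ vectors of an orthonormal basis, and identify $\Mat_n$ with $P_n\LL(H)P_n.$ Each $K(t,\cdot)$ is lower semicontinuous in the weak operator topology, so the unit ball of $\I_{\varepsilon}$ is compact in that topology. Hence
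$$Ax=\{P_nxP_n\}_{n\geq1},\qquad B\{z_n\}_{n\geq1}=\lim_{n\to\omega}z_n$$
(a weak operator limit) define contractions between $\I_{\varepsilon}$ and $(\bigoplus_nM_{\psi_{\varepsilon}}(\Mat_n))_{\infty}.$ We have $BA={\rm id},$ and \eqref{sums} applies.

{\bf Step 2:} We show that $Z_{\psi_{\delta}}\preceq\I_{\varepsilon}.$ Choose $m_k\to\infty$ such that $\varepsilon_{m_k+i}=\delta_i$ for $1\leq i\leq k.$ With $s_k=2^{m_k},$ we have
$$\psi_{\varepsilon}(s_ku)=\psi_{\varepsilon}(s_k)\psi_{\delta}(u),\quad1\leq u\leq2^k.$$
Take pairwise orthogonal blocks $\N_k\cong\Mat_{2^k}$ in $\LL(H)$ whose minimal projections have rank $s_k.$ By \eqref{scaling}, the norm of $M_{\psi_{\varepsilon}}(\N_k)$ is $s_k/\psi_{\varepsilon}(s_k)$ times that of $M_{\psi_{\delta}}(\Mat_{2^k}),$ so these two spaces are isometric. The claim follows from Lemma \ref{lacunary lemma} \eqref{large} and \eqref{sums}.

{\bf Step 3:} Exchanging the roles of $\varepsilon$ and $\delta$ as well, we obtain
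$$\I_{\varepsilon}\preceq Z_{\psi_{\varepsilon}}\preceq\I_{\delta}\preceq Z_{\psi_{\delta}}\preceq\I_{\varepsilon}.$$
By Lemma \ref{decomposition}, both $\I_{\varepsilon}$ and $\I_{\delta}$ are isomorphic to $Z_{\psi_{\varepsilon}}.$

If $\I_{\varepsilon}=\I_{\delta}$ as sets, then their norms are equivalent by the closed graph theorem. A projection of rank $2^k$ has norm $2^k/\psi_{\varepsilon}(2^k)$ in $\I_{\varepsilon}.$ Hence the sums $\sum_{i\leq k}(\varepsilon_i-\delta_i)$ are bounded. On the other hand, let $0<\beta<1$ and take independent digits equal to $1$ with probability $\beta.$ Almost surely, the resulting sequence contains every finite word and its ones have density $\beta.$ Choosing one such sequence for every $\beta,$ we obtain continuum many pairwise distinct ideals.
\end{proof}

\end{document}
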